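# Partial traces of Plancherel representations: a sharp expansion and the largest branching ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stavola proved a central limit theorem for the "main term" of the partial trace of a Plancherel-random representation matrix of $S_n$. He conjectured the same theorem for the partial trace itself, together with a polynomial bound on the ratios $\dim\mu/\dim\lambda$. We prove both conjectures in sharp form. We give a three-term expansion of the partial trace, uniform in the truncation point. We also show that the largest ratio obtained by removing $s$ boxes is asymptotic to $(2\log n/(en))^{s/2}$.

## 1. Introduction

Write $d_\lambda=\dim\lambda$ and $\mathrm{Pl}(\lambda)=d_\lambda^2/|\lambda|!$, and let $\lambda\vdash n$ have law $\mathrm{Pl}$. Let $\pi^\lambda$ be Young's orthogonal representation. Its basis of standard tableaux is put in last-letter order: by increasing content of the box containing $n$, then of the box containing $n-1$, and so on. For $\sigma\in S_r\subset S_n$ and $u,v\in[0,1]$, set
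$$PT_u(\sigma)=\frac1{d_\lambda}\sum_{i\le ud_\lambda}\pi^\lambda(\sigma)_{ii},\qquad PS_{u,v}(\sigma)=\frac1{d_\lambda}\sum_{i\le ud_\lambda,\ j\le vd_\lambda}\pi^\lambda(\sigma)_{ij}.$$

Let $\rho$ be the cycle type of $\sigma$ with fixed points omitted. Put $w=|\rho|$, and let $m_k$ be the number of parts equal to $k$. Write $\hat\chi^\lambda_\rho=PT_1(\sigma)$ for the normalized character.

For $r<n$, the matrix $\pi^\lambda(\sigma)$ is block diagonal, with blocks $\pi^\mu(\sigma)$ for the diagrams $\mu\nearrow\lambda$ obtained by removing one box. This divides $[0,1]$ into intervals of lengths $d_\mu/d_\lambda$. If $u$ lies in the interval $[a,a+p)$, put
$$p(u)=p,\qquad \bar u=(u-a)/p,\qquad MT_u=PT_a,\qquad RT_u=PT_u-PT_a.$$
We assign $u=1$ to the last interval. Finally, let
$$\delta_s=\max\{d_\mu/d_\lambda:\ \mu\subset\lambda,\ |\mu|=n-s\},\qquad \varepsilon_n=\sqrt{(\log n)/n}.$$

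### Previous results

The theorem of Kerov and Hora [6, 9] states that, jointly in $\rho$,
$$X_\rho:=n^{|\rho|/2}\hat\chi^\lambda_\rho\ \Rightarrow\ \mathcal X_\rho:=\prod_{k\ge2}k^{m_k/2}H_{m_k}(Z_k).\tag{1}$$
Here the $Z_k$ are independent standard Gaussians and the $H_m$ are the monic Hermite polynomials.

De Stavola's main theorem on partial traces [1, 2] is that $n^{w/2}MT_u\Rightarrow u\mathcal X_\rho$ in finite-dimensional distributions. For $PS_{u,v}$ itself he proved a law of large numbers, and a central limit theorem when $u=v=1$. He made two conjectures:

* **(A)** $n^{w/2}RT_u\to0$ in probability, so that the central limit theorem holds for $PT_u$.
* **(B)** There is $\alpha>0$ such that $\mathbb P(\delta_s>n^{-\alpha s})\to0$ for every $s$.

I know of no later progress on either conjecture. The recent work [5] concerns a different model, with a Haar-random basis and a uniform permutation.

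### New results

Let $\nu$ be the semicircle law on $[-2,2]$ and $Q$ its quantile function. Define the polynomials $U_k$ by $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. For $k\ge2$ and $Q(u)=2\cos\theta$ with $\theta\in[0,\pi]$, put
$$b_k(u)=-k\int_0^uU_{k-1}(Q(t))\,dt=\frac k\pi\left(\frac{\sin(k-1)\theta}{k-1}-\frac{\sin(k+1)\theta}{k+1}\right).$$
Let $\rho\setminus k$ denote $\rho$ with one part $k$ deleted, and set
$$B_n(u)=\sum_km_kX_{\rho\setminus k}\,b_k(u),\qquad \mathcal B(u)=\sum_km_k\mathcal X_{\rho\setminus k}\,b_k(u).$$
The $b_k$ are linearly independent, so $\mathcal B\not\equiv0$ almost surely when $\sigma\ne\mathrm{id}$.

**Theorem 1.** Fix $\sigma\ne\mathrm{id}$. Uniformly in $u\in[0,1]$,
$$n^{w/2}PT_u(\sigma)=uX_\rho+\frac1{\sqrt n}\Big(B_n(u)+p(u)B_n(\bar u)+o_P(\varepsilon_n)\Big).$$

**Theorem 2.** For each fixed $s\ge1$,
$$\delta_s=(1+o_P(1))\left(\frac{2\log n}{e\,n}\right)^{s/2}.$$
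In particular, (B) holds exactly for $0<\alpha<1/2$.

For partial sums, expand the total sums in the character table of $S_r$. That is, define $a_\tau=a_\tau(\sigma)$ by
$$\sum_{i,j}\pi^\mu(\sigma)_{ij}=\sum_\tau a_\tau\chi^\mu_\tau\qquad\text{for all }\mu\vdash r,$$
where $\tau$ runs over the cycle types in $S_r$ with fixed points omitted. Set $a_\tau=0$ for $|\tau|>r$. In the notation of [1], $a_\emptyset=m_\sigma$ and $a_{(2)}=v_\sigma$.

**Corollary 3.** The following hold jointly for finitely many fixed $\sigma\ne\mathrm{id}$. Functions converge in the uniform norm.

1. $n^{w/2}PT_u\Rightarrow u\mathcal X_\rho$.
2. $n^{(w+1)/2}(PT_u-u\hat\chi^\lambda_\rho)\Rightarrow\mathcal B(u)$.
3. $\varepsilon_n^{-1}\sup_u|n^{(w+1)/2}(PT_u-u\hat\chi^\lambda_\rho)-B_n(u)|\Rightarrow\sqrt{2/e}\,\|\mathcal B\|_\infty$.
4. $\varepsilon_n^{-1}n^{w/2}\sup_u|RT_u|\Rightarrow\sqrt{2/e}\,|\mathcal X_\rho|$. In particular, (A) holds.
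5. Uniformly in $u,v$, with $t=\min(u,v)$,
$$PS_{u,v}=ta_\emptyset+\frac{ta_{(2)}X_{(2)}}n+\frac{ta_{(3)}X_{(3)}+a_{(2)}b_2(t)}{n^{3/2}}+O_P\Big(\frac{\sqrt{\log n}}{n^2}\Big).$$
Hence $n(PS_{u,v}-ta_\emptyset)\Rightarrow\sqrt2\,ta_{(2)}Z_2$.

For example, for a transposition, part 3 says that in probability
$$\frac{n^2}{\sqrt{\log n}}\sup_u\left|PT_u-u\hat\chi^\lambda_{(2)}-\frac{(4-Q(u)^2)^{3/2}}{3\pi n^{3/2}}\right|\longrightarrow\frac8{3\pi}\sqrt{\frac2e}.$$

We also obtain a bound in which the permutation may grow with $n$.

**Theorem 4.** For all sufficiently large $n$ and all $\sigma\in S_{\lfloor n/3\rfloor}$,
$$\mathbb E\sup_u|PT_u(\sigma)-u\hat\chi^\lambda_\rho|\le2\sqrt{w/n}\,\big(\mathbb E(\hat\chi^\lambda_\rho)^2\big)^{1/2}.$$

Section 2 proves Theorem 4. Section 3 proves a local semicircle law, which Section 4 combines with a variational problem to prove Theorem 2. Sections 5 and 6 prove Theorem 1 and Corollary 3.

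## 2. A martingale on $[0,1]$

For $t\in[0,1)$, let $T(t)$ be the tableau numbered $\lfloor td_\lambda\rfloor+1$. Let $\mathcal P_s$ be the partition of $[0,1)$ according to the positions of $n,\dots,n-s+1$ in $T(t)$. Its cells are intervals, and the longest has length $\delta_s$.

The function $t\mapsto\pi^\lambda(\sigma)_{T(t),T(t)}$ is bounded by $1$. Let $M_s$ be its conditional expectation given $\mathcal P_s$, and put $D_s=M_{s+1}-M_s$. For $s\le n-r$, the block structure gives $M_s(t)=\hat\chi^\mu_\rho$, where $\mu$ is the shape occupied by $1,\dots,n-s$ in $T(t)$.

The function and $M_N$ have the same integral over each cell of $\mathcal P_N$, and $1/d_\lambda\le\delta_N$. Hence, for $N\le n-r$,
$$\sup_u\Big|PT_u-u\hat\chi^\lambda_\rho-\sum_{s<N}\int_0^uD_s\Big|\le3\delta_N.\tag{2}$$

For uniform $t$ and Plancherel $\lambda$, the shape $\mu$ is Plancherel distributed. Character orthogonality gives $\mathbb E\int M_s^2=z_\rho/(n-s)^{\downarrow w}$, where $z_\rho=\prod k^{m_k}m_k!$ and $\downarrow$ denotes a falling factorial. Therefore
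$$v_s^2:=\mathbb E\int_0^1D_s^2=\frac{wz_\rho}{(n-s)^{\downarrow(w+1)}}.\tag{3}$$
Martingale decompositions of character ratios appear in Fulman's work; see [4].

**Proof of Theorem 4.** The identity is trivial if $PT_u$ is interpolated linearly, and in general contributes only the rounding error $1/d_\lambda$; as everywhere in the statements above, $\sigma\ne\mathrm{id}$ is understood. A diagram with fewer than $n$ boxes has at most $2\sqrt n$ addable boxes. So for $s\le N:=\lfloor n/2\rfloor$,
$$\mathbb E\delta_s^2\le\frac1{n!}\sum_{\mu\vdash n-s}d_\mu^2(2\sqrt n)^s\le(4/\sqrt n)^s.$$
Since $D_s$ has integral zero on each cell of $\mathcal P_s$, Cauchy–Schwarz gives
$$\mathbb E\sup_u\Big|\int_0^uD_s\Big|\le(\mathbb E\delta_s)^{1/2}v_s\le(16/n)^{s/8}v_s.$$
For $w\le n/3$, $s<N$ and large $n$, (3) gives $v_{s+1}\le2v_s$. The sum of these bounds over $s<N$ is therefore $(1+o(1))v_0$.

There are at most $2^n$ partitions of $n$, and $d_\mu^2\le|\mu|!$. Thus $\mathbb E\delta_N^2\le2^n/n^{\downarrow N}=o(v_0^2)$, uniformly in $\sigma$. Now use (2) and $v_0^2=\frac w{n-w}\mathbb E(\hat\chi^\lambda_\rho)^2$. ∎

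## 3. A local semicircle law

Let $x_0<y_1<x_1<\dots<y_d<x_d$ be the contents of the addable boxes ($x_i$) and removable boxes ($y_j$) of $\lambda$. Put
$$K_\lambda(z)=\frac{\prod_i(z-x_i)}{\prod_j(z-y_j)}=z\prod_{\square\in\lambda}\Big(1-\frac1{(z-c(\square))^2}\Big).\tag{4}$$
We use Kerov's formulas [10, 11]:
$$\frac1{K_\lambda(z)}=\sum_i\frac{d_{\lambda+x_i}}{(|\lambda|+1)d_\lambda}\,\frac1{z-x_i},\qquad K_\lambda(z)=z-\sum_j\frac{R_\lambda(y_j)}{z-y_j},\qquad R_\lambda(y)=|\lambda|\frac{d_{\lambda-y}}{d_\lambda}.\tag{5}$$
Here $\lambda\pm c$ is $\lambda$ with the box of content $c$ added or removed. The coefficients in the first sum are the transition probabilities of the Plancherel growth process $(\lambda^{(m)})_{m\ge0}$, whose marginals are Plancherel.

Let $\xi_\lambda$ be the indicator of $(-\infty,x_0)\cup\bigcup_j(y_j,x_j)$. On the upper half-plane $\mathbb H$,
$$\operatorname{Im}\log K_\lambda(z)=\int\xi_\lambda(t)\operatorname{Im}\frac1{t-z}\,dt,\qquad(\log K_\lambda)'(z)=\int\frac{\xi_\lambda(t)\,dt}{(t-z)^2}.\tag{6}$$
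In particular, the first two derivatives of $\log K_\lambda$ are $O(1/\operatorname{Im}z)$ and $O(1/(\operatorname{Im}z)^2)$.

**Proposition 5.** Put $\kappa(\zeta)=K_\lambda(\sqrt n\zeta)/\sqrt n$. There are constants $C_0,C$ such that, with probability tending to $1$,
$$\frac1{15}\le|\kappa(\zeta)|\le15,\qquad\Big|\kappa(\zeta)+\frac1{\kappa(\zeta)}-\zeta\Big|\le\frac{C\varepsilon_n}{\operatorname{Im}\zeta}\tag{7}$$
simultaneously for all $|\zeta|\le10$ with $\operatorname{Im}\zeta\ge C_0\varepsilon_n$.

The proof adapts the method of random characteristics from random matrix theory [7, 14].

**Proof.** Write $K_m=K_{\lambda^{(m)}}$ and $G_m=1/K_m$. Let $\mathbb E_m$ denote conditional expectation at time $m$, and let $c$ be the content added at step $m+1$.

*Step 1: one characteristic.* Fix $z_0\in\mathbb H$ and $h\ge2$. Define $z_{m+1}=z_m+G_m(z_m)$, and stop at time $n$ or when $\eta_m=\operatorname{Im}z_m$ falls below $h$. Put
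$$e_m=\frac{\eta_m-\eta_{m+1}}{\eta_m}=\mathbb E_m|z_m-c|^{-2}.$$
Then $|G_m(z_m)|^2\le e_m\le\eta_m^{-2}$. Comparison with $\int\eta^{-3}d\eta$ gives the deterministic bound
$$\sum_me_m\eta_m^{-2}\le Ch^{-2}.\tag{8}$$

Since $(\log K_m)'G_m=-G_m'$, Taylor's formula gives
$$\log K_m(z_{m+1})-\log K_m(z_m)=-G_m'(z_m)+O(e_m\eta_m^{-2}).$$
By (4),
$$Y_m:=\log K_{m+1}(z_{m+1})-\log K_m(z_{m+1})=-(z_m-c)^{-2}+O(\eta_m^{-2}|z_m-c|^{-2}).$$
Consequently
$$\mathbb E_mY_m=G_m'(z_m)+O(e_m\eta_m^{-2}),\qquad|Y_m|\le Ch^{-2},\qquad\mathbb E_m|Y_m|^2\le Ce_m\eta_m^{-2}.$$
The leading drifts cancel. By (8), $\log K_m(z_m)-\log z_0$ equals $O(h^{-2})$ plus a martingale whose jumps and predictable quadratic variation are at most $Ch^{-2}$.

Freedman's inequality [3] states that a real martingale started at $0$, with jumps bounded by $b$ and predictable variation at most $v$, leaves $(-x,x)$ with probability at most $2e^{-x^2/(2v+2bx)}$. Thus, for a large constant $C_1$ and $h\ge C_1\sqrt{\log n}$,
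$$\max_m|\log K_m(z_m)-\log z_0|\le C_1\sqrt{\log n}/h\tag{9}$$
fails with probability at most $n^{-10}$. By a union bound, we may assume (9) for all such integers $h\le n$ and all starting points in an $n^{-3}$-net of $\mathbb H\cap\{|z|\le2n\}$.

*Step 2: all endpoints.* For $z\in\mathbb H$, the equation $z'+G_m(z')=z$ has a solution in $\mathbb H$. Indeed, after clearing denominators, the roots sum to $z$ plus a real number.

Now let $|z|\le10\sqrt n$ and $\eta=\operatorname{Im}z\ge C_0\sqrt{\log n}$. Solving backwards gives a characteristic with $z_n=z$, all $\eta_m\ge\eta$, and $|z_0|\le2n$. Let $(z_m')$ start at the nearest net point. Cauchy–Schwarz gives
$$|G_m(z_m)-G_m(z_m')|\le|z_m-z_m'|\sqrt{e_me_m'}.$$
Since $1+\sqrt{e_me_m'}\le((1-e_m)(1-e_m'))^{-1/2}$, the quantity $|z_m-z_m'|\sqrt{\eta_m\eta_m'}$ is nonincreasing. By induction, $|z_m-z_m'|\le3n^{-2}$, and $(z_m')$ never falls below $h=\lfloor\eta\rfloor-1$. So (9) and (6) give
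$$\max_{m\le n}|\log K_m(z_m)-\log K_n(z)|\le\gamma:=C_2\sqrt{\log n}/\eta,$$
where $C_2$ does not depend on $C_0$. Take $C_0$ so large that $\gamma\le1/10$.

*Step 3: conclusion.* We have $z=K_0(z_0)+\sum_{m<n}1/K_m(z_m)$. With $\zeta=z/\sqrt n$, it follows that
$$|\zeta-\kappa-\kappa^{-1}|\le2\gamma(|\kappa|+|\kappa|^{-1}).$$
Also $|\kappa|+|\kappa|^{-1}\le|\kappa+\kappa^{-1}|+2$. Together these give $|\kappa|+|\kappa|^{-1}\le15$, and (7) follows. ∎

By Vershik–Kerov [15], the first row and column of $\lambda$ have length $(2+o_P(1))\sqrt n$. Call $\lambda$ *regular* if (7) holds and both lengths are at most $(2+o(1))\sqrt n$. Here $o(1)$ is a fixed sequence, chosen so that $\lambda$ is regular with probability tending to $1$.

## 4. Proof of Theorem 2

Put $L=\sqrt{(\log n)/2}$, so that $e^{L^2}=\sqrt n$. We show that the largest residues $R_\lambda(y)$ are asymptotic to $(2/\sqrt e)L\sqrt n$. We use the logarithmic energy of Logan–Shepp and Vershik–Kerov [12, 15], but on the scale $L$.

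### 4.1 Local rearrangements

Call an interval $[j,j+1]$, $j\in\mathbb Z$, on which $\xi_\lambda=1$ a *particle*. Adding a box of content $c$ moves a particle from $[c-1,c]$ to $[c,c+1]$.

Let $\ell=\lfloor L^{3/2}\rfloor$. For $y\in\mathbb Z$, let $\mathcal N(\lambda,y)$ be the set of partitions obtained by rearranging the particles in $[y-\ell,y+\ell]$. This relation is symmetric. The set has at most $4^\ell$ elements, whose sizes differ from $n$ by at most $\ell^2$. Define
$$\gamma(\lambda,y)=L^{-2}\max_{\Lambda\in\mathcal N(\lambda,y)}\log\frac{\mathrm{Pl}(\Lambda)}{\mathrm{Pl}(\lambda)}.$$
Then
$$\mathbb P(\gamma(\lambda,y)\ge x)\le e^{-xL^2}\sum_{\lambda\vdash n}\ \sum_{\Lambda\in\mathcal N(\lambda,y)}\mathrm{Pl}(\Lambda)\le4^\ell(2\ell^2+1)e^{-xL^2}.$$

Call a regular $\lambda$ *good* if:

* $\gamma(\lambda,y)\le1+L^{-1/4}$ for all integers $|y|\le3\sqrt n$;
* at least half of the integers $|y|\le\sqrt n/L$ satisfy $\gamma(\lambda,y)\le L^{-1/4}$. We call these integers *flat*.

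By a union bound and Markov's inequality, $\lambda$ is good with probability tending to $1$.

### 4.2 Local limits

Take any sequence of good $\lambda_n$ and integers $|y_n|\le(2+o(1))\sqrt n$. By (6) and (7), along a subsequence,
$$\frac{y_n}{\sqrt n}\to2\cos\phi,\qquad\xi_{\lambda_n}(y_n+Lt)\to\xi(t),\qquad\log\frac{K_{\lambda_n}(y_n+Lz)}{\sqrt n}\to F(z).$$
Here $\phi\in[0,\pi]$, the second limit is weak-$*$ in $L^\infty$, and the third is locally uniform on $\mathbb H$. The pair $(F,\xi)$ satisfies (6), with $F$ in place of $\log K_\lambda$.

Since $\operatorname{Im}e^F\ge0$, (7) gives, for $\operatorname{Im}z\ge2C_0$,
$$|e^F-e^{i\phi}|^2\le|e^F-e^{i\phi}|\,|e^F-e^{-i\phi}|\le C/\operatorname{Im}z.$$
Using $|F'|\le\pi/\operatorname{Im}z$ near the real axis, we obtain $|F(z)-i\phi|\le C/\sqrt{\operatorname{Im}z}$ on all of $\mathbb H$. Integrate this along the three upper sides of the square with base $[0,t]$ and take imaginary parts. This gives $|\int_0^t(\xi-\phi/\pi)|\le C\sqrt{|t|}$.

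Hence the odd part $\beta(t)=(\xi(t)-\xi(-t))/2$ satisfies $|\beta|\le1/2$ and $|\int_0^t\beta|\le C\sqrt t$. Integration by parts gives
$$\Big|\int_T^{T'}\beta f\Big|\le\frac{CA}{\sqrt T}\quad\text{if $f$ decreases on $[T,\infty)$ and }0\le f(t)\le\frac At.\tag{10}$$
Integrals against $\beta$ will be understood as improper integrals.

Put $q_\eta(t)=t/(t^2+\eta^2)$. By (6), $\operatorname{Re}F(i\eta)-\operatorname{Re}F(i\eta')=2\int_0^\infty\beta(q_\eta-q_{\eta'})$. Both $\operatorname{Re}F(i\eta')$ and, by parts, $\int_0^\infty\beta q_{\eta'}$ are $O(\eta'^{-1/2})$. Therefore
$$\operatorname{Re}F(i\eta)=2\int_0^\infty\beta q_\eta.\tag{11}$$

### 4.3 Energy

For odd functions define
$$\mathcal E(\alpha,\alpha')=-\iint_{\mathbb R^2}\alpha(s)\alpha'(t)\log|s-t|\,ds\,dt=2\iint_{\mathbb R_+^2}\alpha(s)\alpha'(t)\Gamma(s,t)\,ds\,dt,$$
where $\Gamma(s,t)=\log\frac{s+t}{|s-t|}$. Write $\mathcal E(\alpha)=\mathcal E(\alpha,\alpha)$. With $\tau=\min(s/t,t/s)$,
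$$\Gamma=2\sum_{j\text{ odd}}\frac{\tau^j}j,\qquad(s^2+t^2)\Gamma=2st\sum_{j\text{ odd}}\frac{\tau^{j-1}+\tau^{j+1}}j.\tag{12}$$
Each $\tau^j=(st)^{-j}\min(s,t)^{2j}$ is a positive semidefinite kernel. Hence so are both kernels in (12).

**Lemma 6.** Let $\alpha$ be odd and compactly supported, with $0\le\xi+\alpha\le1$. One can rearrange the particles of $\lambda_n$ within distance $O(L)$ of $y_n$ to obtain $\Lambda_n$ with $\xi_{\Lambda_n}(y_n+L\,\cdot)\to\xi+\alpha$ weak-$*$. For any such choice,
$$L^{-2}\log\frac{\mathrm{Pl}(\Lambda_n)}{\mathrm{Pl}(\lambda_n)}\to-\mathcal E(\alpha)-2\mathcal E(\alpha,\beta).$$

**Proof.** For existence, round the primitive of the rescaled density $\xi+\alpha$ to integers. Since $\int\alpha=0$, changing $o(L)$ further sites restores the number of particles.

Fix $T$ large, and let $W=[y_n-\lfloor TL\rfloor,y_n+\lfloor TL\rfloor]$. Write
$$K_\lambda(z)=K^W(z)\prod_{\text{particles }[j,j+1]\subset W}\frac{z-j-1}{z-j}.$$
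By (4), $K^W$ is unchanged by moves inside $W$. Let $V$ be the absolute Vandermonde product of the positions of the particles in $W$. If $\mu^+=\mu+c$ with $c$ interior to $W$, then (5) gives
$$R_{\mu^+}(c)=|K^W(c)|\frac{V(\mu)}{V(\mu^+)},\qquad\frac{\mathrm{Pl}(\mu^+)}{\mathrm{Pl}(\mu)}=\frac{|\mu^+|}{|K^W(c)|^2}\,\frac{V(\mu^+)^2}{V(\mu)^2}.$$

By (11) and (10),
$$\log\frac{|K^W(y_n+iL)|}{\sqrt n}\to2\int_T^\infty\beta q_1=O(T^{-1/2}).$$
By (6), $\log|K^W|$ varies by $O(1/T)$ between this point and the rearranged region. The rearrangement takes $O(L^2)$ elementary moves, with a constant independent of $T$. Thus
$$L^{-2}\log\frac{\mathrm{Pl}(\Lambda_n)}{\mathrm{Pl}(\lambda_n)}=2L^{-2}\log\frac{V(\Lambda_n)}{V(\lambda_n)}+O(T^{-1/2})+o(1).$$
By weak convergence, the first term on the right tends to $-\mathcal E(\alpha)-2\mathcal E(\alpha,\beta1_{[-T,T]})$. The singularity of the logarithm is harmless: after rescaling, pairs at distance below $\epsilon$ contribute $O_T(\epsilon\log(1/\epsilon))$. Now let $T\to\infty$. ∎

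**Lemma 7.** Suppose every sequence of rearrangements within distance $O(L)$ of $y_n$ increases $\log\mathrm{Pl}$ by at most $(\gamma_0+o(1))L^2$. Then there are compactly supported odd functions $\beta_j$ with $|\beta_j|\le1/2$ such that
$$\limsup_j\mathcal E(\beta_j)\le\gamma_0,\qquad\int_x^\infty\beta_jq_\eta\to\int_x^\infty\beta q_\eta$$
for all $x,\eta\ge0$ not both zero.

**Proof.** Put $\psi_M(t)=M^2/(M^2+t^2)$, $\beta^T=\beta1_{[-T,T]}$ and $f=\psi_M\beta^T$. Then $\xi(t)-f(t)$ is a convex combination of $\xi(t)$ and $\xi(-t)$. So Lemma 6 applies with $\alpha=-f$. Since $\beta^T=f+M^{-2}t^2f$, it gives
$$\gamma_0\ge2\mathcal E(f,\beta)-\mathcal E(f)=\mathcal E(f)+2M^{-2}\mathcal E(f,t^2f)+2\mathcal E(f,\beta-\beta^T).$$
The middle term is nonnegative by (12). For $s>t$, the function $s\Gamma(s,t)$ decreases in $s$. Hence (10) bounds the absolute value of the last term by
$$C\sqrt T\int_0^T\psi_M(t)\Gamma(T,t)\,dt=O_M(T^{-1/2}\log T).$$
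Take $\beta_j=f$ with $M=j$ and $T=T_j$ growing sufficiently fast. The integrals converge because $\beta_j\to\beta$ pointwise and (10) bounds their tails uniformly. ∎

### 4.4 The extremal profile

On $\mathbb H$ consider
$$\Phi(z)=\log\frac{1+\sqrt{1-z^2}}{-iz}-\frac{1-\sqrt{1-z^2}}{z^2},$$
with the root positive and the logarithm real on the imaginary axis. This function vanishes at infinity and is continuous up to $\mathbb R$, apart from a logarithmic singularity at $0$. Its boundary imaginary part is $\pi\beta_*$, where $\beta_*$ is odd and
$$\beta_*(t)=\tfrac12\quad(0<t\le1),\qquad\beta_*(t)=\frac1\pi\Big(\arcsin\frac1t-\frac{\sqrt{t^2-1}}{t^2}\Big)\quad(t>1).$$
On $(1,\infty)$, $\beta_*$ decreases from $1/2$ to $0$ and is $O(t^{-3})$. By Cauchy's formula, $\Phi(z)=\int\beta_*(t)(t-z)^{-1}dt$. Therefore
$$\lim_{\eta\downarrow0}\eta\exp\Big(2\int_0^\infty\beta_*q_\eta\Big)=\lim_{\eta\downarrow0}\eta e^{\Phi(i\eta)}=\frac2{\sqrt e}.\tag{13}$$

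The potential $P(t)=\int_0^\infty\beta_*(s)\Gamma(s,t)\,ds$ satisfies $P(0)=0$ and $P'=\operatorname{Re}\Phi$. Integrating,
$$P(t)=t\operatorname{arccosh}\frac1t+\frac{1-\sqrt{1-t^2}}t\quad(0<t\le1),\qquad P(t)=\frac1t\quad(t\ge1).$$
Since $\operatorname{arccosh}x\le\sqrt{x^2-1}$, we have $P(t)\le1/t$ for all $t>0$. Equation (13) says that $2\int_1^\infty\beta_*(t)\,dt/t=\log2-\frac12$. Hence
$$\mathcal E(\beta_*)=\int_0^1P+2\int_1^\infty\frac{\beta_*(t)}t\,dt=\Big(\frac32-\log2\Big)+\Big(\log2-\frac12\Big)=1.$$

**Lemma 8.** Every local limit from §4.2 satisfies
$$\limsup_{\eta\downarrow0}\eta\,|e^{F(i\eta)}|\le2/\sqrt e.$$
If the $y_n$ are flat, then $\xi\equiv1/2$ and $F\equiv i\pi/2$.

**Proof.** Apply Lemma 7 with $\gamma_0=1$. Expanding $\mathcal E(\beta_j-\beta_*)\ge0$ gives
$$\mathcal E(\beta_j)\ge1+4\int_0^\infty(\beta_j-\beta_*)P.$$
Thus $\limsup_j\int_0^\infty(\beta_j-\beta_*)P\le0$. Now $0\le\beta_*-\beta_j\le1$ on $(0,1)$, and $|\beta_*-\beta_j|\le1$ everywhere. So (11) gives
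$$\operatorname{Re}F(i\eta)-\Phi(i\eta)\le2\int_0^1(P-q_\eta)_++2\int_1^\infty\Big(\frac1t-q_\eta(t)\Big)dt.$$
The right side tends to $0$ as $\eta\downarrow0$, because $P$ is bounded and $P(t)\le1/t$. The first claim follows from (13).

If the $y_n$ are flat, we may take $\gamma_0=0$. The first term of the series for $\Gamma$ in (12) gives
$$\mathcal E(\beta_j)\ge8\int_0^\infty x\Big(\int_x^\infty\frac{\beta_j(t)}t\,dt\Big)^2dx.$$
Fatou's lemma then forces $\beta=0$. The hypothesis of Lemma 7 is unchanged when $y_n$ is shifted by $O(L)$. So $\xi$ is symmetric about every real point, and hence constant. By (6), $F$ is constant too. Since $\phi=\pi/2$, the second claim follows. ∎

### 4.5 The upper bound

Let $\mu\subset\lambda$ with $|\lambda/\mu|<s$, and let $y$ be a removable content of $\mu$. Take imaginary parts in the second formula of (5), and then use (4). For fixed $\eta>0$, this gives
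$$R_\mu(y)\le L\eta\,|K_\mu(y+iL\eta)|=(1+o(1))L\eta\,|K_\lambda(y+iL\eta)|.$$
Apply Lemma 8 to a sequence $(\lambda,\mu,y)$ maximizing the left side, and let $\eta\downarrow0$. We get $R_\mu(y)\le(2/\sqrt e+o(1))L\sqrt n$, uniformly over good $\lambda$. Multiplying $s$ successive ratios $R_\mu(y)/|\mu|$ gives
$$\delta_s\le\big((\sqrt{2/e}+o(1))\varepsilon_n\big)^s.$$

### 4.6 The lower bound

Fix $0<\omega<\omega'<2/\sqrt e$. By (13), we can choose $a<1$ and $A>1$ so that $\alpha(t)=\beta_*(t/a)1_{|t|\le A}$ satisfies
$$\omega_\alpha:=\lim_{\eta\downarrow0}\eta\exp\Big(2\int_0^\infty\alpha q_\eta\Big)>\omega'.$$
Since $\Gamma\ge0$, we also have $\mathcal E(\alpha)\le a^2$.

For good $\lambda$ and flat $y$, rearrange the particles near $y$ to approximate the density $\frac12+\alpha$, as in Lemma 6. Call the result $\Lambda(\lambda,y)$. In the rescaled coordinate, we may require $(-a/2,0)$ to be empty and $(0,a/2)$ to be full. Then $y$ is a removable content of $\Lambda$.

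Lemmas 6 and 8 apply to every sequence of such pairs. Hence, uniformly in $(\lambda,y)$ and for fixed $\eta>0$,
$$\mathrm{Pl}(\Lambda)\ge e^{-(a^2+o(1))L^2}\mathrm{Pl}(\lambda),\qquad\frac{|K_\Lambda(y+iL\eta)|}{\sqrt n}\to\exp\Big(2\int_0^\infty\alpha q_\eta\Big).$$
By (6), the logarithmic derivative of $zK_\Lambda(y+Lz)$ is uniformly bounded on $|z|\le a/4$. Letting $n\to\infty$ and then $\eta\downarrow0$ gives
$$R_\Lambda(y)=(\omega_\alpha+o(1))L\sqrt n.$$

Call a removable content *$\omega$-heavy* if its residue is at least $\omega L\sqrt n$. Let $\mathcal A$ be the set of good $\lambda$ with fewer than $s$ such contents. Take $\lambda\in\mathcal A$ and $\Lambda=\Lambda(\lambda,y)$.

By (4), residues at distance more than $L^2$ from $y$ change by a factor $1+O(L^{-2})$. So $\Lambda$ has at most $s+2L^2+1$ contents that are $\omega'$-heavy, and $y$ is one of them. Each $\Lambda$ therefore comes from at most $(s+2L^2+1)4^\ell$ pairs $(\lambda,y)$ with $\lambda\in\mathcal A$. Summing over these pairs,
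$$\mathrm{Pl}(\mathcal A)\,\frac{\sqrt n}{2L}\,e^{-(a^2+o(1))L^2}\le(s+2L^2+1)\,4^\ell(2\ell^2+1)=e^{o(L^2)}.$$
Since $\sqrt n=e^{L^2}$ and $a<1$, we get $\mathrm{Pl}(\mathcal A)\to0$.

So with probability tending to $1$, $\lambda$ has $s$ corners that are $\omega$-heavy. By (4), removing one corner increases the residues at the others. Removing them in turn gives $\delta_s\ge(\omega L/\sqrt n)^s$. Letting $\omega\uparrow2/\sqrt e$ completes the proof of Theorem 2. ∎

## 5. Increments and quantiles

From now on $\sigma\neq\mathrm{id}$ is fixed. Put
$$g_n(x)=-\sum_kk\,m_kX_{\rho\setminus k}U_{k-1}(x),\qquad\text{so that}\qquad B_n(u)=\int_0^ug_n(Q(t))\,dt.$$
The coefficients of $g_n$ are $O_P(1)$. Let $x_s(t)$ be the content of the box containing $n-s$ in $T(t)$, divided by $\sqrt n$. For regular $\lambda$ and large $n$, we have $|x_s|\le3$.

**Lemma 9.** For fixed $s\ge0$,
$$\|n^{(w+1)/2}D_s-g_n(x_s)\|_{L^2[0,1]}=O_P(n^{-1/2}).$$

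We use the Kerov filtration of [8, 9] with one marked point. For related uses of Chebyshev polynomials, see [9, 13].

**Proof.** A *pattern* is a permutation $\alpha$ of $V\sqcup\{*\}$, where $V$ is a finite set. Its degree is $|V|+f$, where $f$ is the number of its fixed points in $V$. Let $[\alpha]\in\mathbb C[S_n]$ be the sum of the copies of $\alpha$ under all injections $V\to\{1,\dots,n-1\}$, with $*\mapsto n$. Let $\mathcal V_d$ be the span of the $[\alpha]$ of degree at most $d$, with coefficients independent of $n$. For example, the scalar $n$ lies in $\mathcal V_2$.

The element $[\alpha]$ involves $O(n^{|V|-f})$ permutations, each with coefficient $O(n^f)$. So elements of $\mathcal V_d$ have $\ell^2$ norm $O(n^{d/2})$.

A product $[\alpha][\alpha']$ is a sum of patterns, one for each partial identification of $V$ with $V'$. An unshared label keeps its contribution to the degree. A shared label contributes at least $2$ before multiplication and at most $2$ afterwards. Hence $\mathcal V_d\mathcal V_{d'}\subset\mathcal V_{d+d'}$, and in a term of top degree all shared labels are fixed by the product.

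Let $A_k$ correspond to a $k$-cycle through $*$. Then $A_1=1$, and $A_2=J$ is the $n$th Jucys–Murphy element. The product $\alpha\cdot(*\ v)$ fixes $v$ only when $v=\alpha(*)$, and it then deletes $v$ from the cycle. So for $k\ge2$,
$$A_kJ\equiv A_{k+1}+nA_{k-1}\pmod{\mathcal V_{k-1}}.$$
By induction, $A_k\equiv n^{(k-1)/2}U_{k-1}(J/\sqrt n)$ modulo $\mathcal V_{k-2}$.

For a partition $\tau$ without parts $1$, let $\Sigma^{(m)}_\tau$ be the sum over all injective fillings of cycles of type $\tau$ by $1,\dots,m$. Consider a top-degree term of $A_k\Sigma^{(n-1)}_\tau$, with factors $\alpha$ and $\alpha'$. If $v$ is shared, then $\alpha^{-1}v=\alpha'v$ is also shared. The shared set is thus invariant under the cycle $\alpha$ and omits $*$, so it is empty. Sorting the fillings by the position of $n$ now gives
$$\Sigma^{(n)}_\rho-\Sigma^{(n-1)}_\rho\equiv\sum_kk\,m_k\,n^{(k-1)/2}U_{k-1}(J/\sqrt n)\,\Sigma^{(n-1)}_{\rho\setminus k}\pmod{\mathcal V_{w-2}}.\tag{14}$$

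Both sides are diagonal in Young's basis. The element $J$ acts by the content of $n$. The element $\Sigma^{(m)}_\tau$ acts by $m^{\downarrow|\tau|}\hat\chi^\mu_\tau$, where $\mu$ is the shape of $1,\dots,m$. By the Plancherel formula, the $\ell^2$ norm of a diagonal element equals the $L^2(\mathbb P\otimes dt)$ norm of its eigenvalue.

The left side of (14) has eigenvalue $-(n-1)^{\downarrow w}D_0+O(n^{w-1})\hat\chi^\lambda_\rho$, and the last term has $L^2$ norm $O(n^{w/2-1})$. Divide by $n^{(w-1)/2}$. By (3), replacing the rescaled characters at level $n-1$ by $X_{\rho\setminus k}$ costs $O(n^{-1/2})$ in $L^2$. On the event $|x_0|\le3$, this proves the case $s=0$.

For general $s$, apply the same argument with $n-s$ in place of $n$, and use (3) again. ∎

For $\mu=\lambda$ or $\mu\nearrow\lambda$, let $\nu_\mu$ be the probability measure with mass $d_{\mu-y}/d_\mu$ at $y/\sqrt n$. Let $Q_\mu$ be its quantile function. The last-letter order gives, almost everywhere,
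$$x_0=Q_\lambda,\qquad x_1(a+pv)=Q_\mu(v)\quad(0<v<1),\tag{15}$$
where $[a,a+p)$ is the cell of $\mathcal P_1$ corresponding to $\mu$.

**Lemma 10.** For every polynomial $f$,
$$\sup_u\Big|\int_0^u\big(f(Q_\lambda)-f(Q)\big)\Big|=o_P(\varepsilon_n),\qquad\max_{\mu\nearrow\lambda}\int_0^1|f(Q_\mu)-f(Q)|=o_P(1).$$

**Proof.** Let $S_\mu(\zeta)=\int(\zeta-x)^{-1}d\nu_\mu(x)$, and define $S$ from $\nu$ in the same way. We have $S_\lambda=\zeta-\kappa$ by (5), and $S+1/S=\zeta$. Hence
$$\kappa+\kappa^{-1}-\zeta=(\kappa-S)(S-S_\lambda)/\kappa.$$
Since $|\kappa-S|\ge|\operatorname{Im}S|$, in the domain of (7) we get
$$|S_\lambda-S|\le\frac{C\varepsilon_n}{\operatorname{Im}\zeta\,|\operatorname{Im}S(\zeta)|}.\tag{16}$$

By (4) and (16), $S_\mu\to S$ on $\mathbb H\cap\{|\zeta|<10\}$ along any sequence of regular $\lambda$ and $\mu\nearrow\lambda$. Thus $\nu_\mu\to\nu$ weakly, and $Q_\mu\to Q$ boundedly almost everywhere. This proves the second claim.

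For the first claim, apply Lemma 9 to a $(j+1)$-cycle and use $\int_0^1D_0=0$. This gives $\int U_j\,d\nu_\lambda=O_P(n^{-1/2})$ for $j\ge1$. So every moment of $\nu_\lambda-\nu$ is $o_P(\varepsilon_n)$. By the subsequence criterion for convergence in probability, it suffices to treat a deterministic sequence of regular $\lambda$ for which all these moments are $o(\varepsilon_n)$.

*Away from the real axis.* Put $h_n=(S_\lambda-S)/\varepsilon_n$. Then $|h_n|\le C/|\operatorname{Im}\zeta|^2$ for nonreal $|\zeta|\le10$. This follows from (16) and $|\operatorname{Im}S|\ge c|\operatorname{Im}\zeta|$ if $|\operatorname{Im}\zeta|\ge C_0\varepsilon_n$. Otherwise it follows from the trivial bound $|S_\lambda-S|\le2/|\operatorname{Im}\zeta|$.

On $|\zeta|=4$ we have $|\zeta^2-16|=8|\operatorname{Im}\zeta|$. By the maximum principle, $(1-16/\zeta^2)^2h_n$ is uniformly bounded on $|\zeta|\ge4$. So $(h_n)$ is locally bounded on $\hat{\mathbb C}\setminus[-4,4]$. Its Laurent coefficients at infinity tend to zero. By Vitali's theorem, $h_n\to0$ locally uniformly on this domain.

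*Truncated integrals.* By linearity, assume $f$ is increasing on $[-3,3]$. Put $\Psi_\lambda(a)=\int(f(a)-f(x))_+\,d\nu_\lambda(x)$, and define $\Psi$ from $\nu$ in the same way. For $a\in[-2,2]$,
$$\Psi_\lambda(a)-\Psi(a)=\frac1{2\pi i}\oint(f(a)-f(\zeta))(S_\lambda-S)(\zeta)\,d\zeta,$$
where the contour bounds the rectangle $[-5,a]\times[-1,1]$. The zero of $f(a)-f(\zeta)$ at $a$ justifies Fubini's theorem.

Fix a small $\epsilon>0$ and put $y_0=C_0\varepsilon_n$. We split the contour into three parts.

* Outside $\{a+iy:|y|\le\epsilon\}$, the contribution is $o(\varepsilon_n)$, because $h_n\to0$.
* For $y_0\le|y|\le\epsilon$, we have $|\operatorname{Im}S(a+iy)|\ge\nu([a-|y|,a+|y|])/(2|y|)\ge c\sqrt{|y|}$. By (16), the contribution is $O(\varepsilon_n\sqrt\epsilon)$.
* For $|y|\le y_0$, Cauchy–Schwarz and (7) give
$$y^2|S_\lambda(a+iy)|^2\le\int\frac{y_0^2\,d\nu_\lambda(x)}{(a-x)^2+y_0^2}=y_0|\operatorname{Im}S_\lambda(a+iy_0)|\le Cy_0.$$
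Since $|S|\le1$, the contribution is $O(\varepsilon_n^{3/2})$.

Thus $\Psi_\lambda-\Psi=o(\varepsilon_n)$ uniformly on $[-2,2]$. On $[-3,-2]$ this difference is nonnegative and increasing. On $[2,3]$ it equals $\int f\,d(\nu-\nu_\lambda)$ plus a nonnegative decreasing function. So the estimate holds uniformly on $[-3,3]$.

Finally,
$$\int_0^uf(Q_\lambda)=\max_{|a|\le3}\big(uf(a)-\Psi_\lambda(a)\big),$$
with the maximum attained at a $u$-quantile. The same identity holds for $Q$ and $\Psi$, and the first claim follows. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Multiply (2) by $n^{(w+1)/2}$ and take $N=w+3$. By Theorem 2, the resulting error is $o_P(\varepsilon_n)$. We estimate each term uniformly in $u$, noting that $n^{-1/2}=o(\varepsilon_n)$.

For $s=0$, Lemma 9, (15) and Lemma 10 give
$$n^{(w+1)/2}\int_0^uD_0=\int_0^ug_n(Q_\lambda)+O_P(n^{-1/2})=B_n(u)+o_P(\varepsilon_n).$$

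For $s=1$, only the cell $[a,a+p)$ containing $u$ contributes. Since $p\le\delta_1=O_P(\varepsilon_n)$, the same results give
$$n^{(w+1)/2}\int_0^uD_1=p\int_0^{\bar u}g_n(Q_\mu)+O_P(n^{-1/2})=p\,B_n(\bar u)+o_P(\varepsilon_n).$$

For $2\le s<N$, only one cell of $\mathcal P_s$ contributes. Hence
$$n^{(w+1)/2}\Big|\int_0^uD_s\Big|\le\delta_s\sup_{[-3,3]}|g_n|+O_P(n^{-1/2})=o_P(\varepsilon_n).$$
Summing these estimates proves the theorem. ∎

**Proof of Corollary 3.** Parts 1 and 2 follow from Theorems 1 and 2 and from (1).

On each cell, $\bar u$ ranges over $[0,1)$. So $\sup_u|p(u)B_n(\bar u)|=\delta_1\|B_n\|_\infty$, and Theorem 2 gives part 3.

Subtracting the expansions at $u$ and at $a$ gives $n^{w/2}RT_u=p(u)\bar uX_\rho+o_P(\varepsilon_n)$ uniformly. This proves part 4.

For part 5, choose a permutation $\sigma_\tau\in S_r$ of each cycle type $\tau$. All the matrices involved are block diagonal, with blocks indexed by partitions of $r$ and of size at most $r!$. On each complete block, the sum of the entries of $\pi^\lambda(\sigma)$ equals the trace of $\sum_\tau a_\tau\pi^\lambda(\sigma_\tau)$. At most one incomplete block contributes. Therefore
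$$PS_{u,v}(\sigma)=\sum_\tau a_\tau PT_{\min(u,v)}(\sigma_\tau)+O_r(1/d_\lambda).$$
Now $PT_t(\mathrm{id})=t+O(1/d_\lambda)$, and $1/d_\lambda\le\delta_5=o_P(n^{-2})$. Applying Theorem 1 to the remaining terms proves part 5. ∎
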